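\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\stem}{stem}
\newcommand{\seq}[2]{\langle #1 : #2 \rangle}
\newcommand{\Col}{\textup{Col}}
\newcommand{\GCH}{\textup{\textsf{GCH}}}
\newcommand{\ZFC}{\textup{\textsf{ZFC}}}
\newcommand{\SGCC}{\textup{\textsf{SGCC}}}
\newcommand{\chang}{\twoheadrightarrow}
\newcommand{\rest}{\upharpoonright}
\newcommand{\cat}{{}^\frown}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\K}{\mathcal K}

\title[Singular Global Chang's Conjecture]{The Singular Global Chang's Conjecture can hold up to any countable index}
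\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eskew and Hayut proposed that $(\kappa^+,\kappa)\chang(\mu^+,\mu)$ could hold for all $\mu<\kappa$ of the same cofinality, and they obtained this below $\aleph_{\omega^\omega}$. We show that $\omega^\omega$ can be replaced by any countable ordinal. In fact, for each countable $\eta$ it is consistent that $(\aleph_{\alpha+1},\aleph_\alpha)\chang(\aleph_{\beta+1},\aleph_\beta)$ holds for all limit ordinals $\beta<\alpha$, of any size, that are not multiples of $\omega^\eta$. We use one cardinal $\delta$ that is $\delta^{+\omega+1}$-supercompact. The proof, which resembles a pigeonhole argument from the theory of higher Namba forcing, shows that Gitik--Sharon forcing preserves Chang's Conjecture, even when other Prikry-type forcings are interleaved with it.
\end{abstract}

\maketitle

\section{Background}

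Instances of Chang's Conjecture at singular cardinals are much harder to combine than instances at regular cardinals. This paper is about how many of them can hold together.\footnote{We take for granted the basic theory of forcing and of supercompact cardinals \cite{Jech}.} For infinite cardinals $\mu<\kappa$, the relation $(\kappa^+,\kappa)\chang(\mu^+,\mu)$ says that every structure on $\kappa^+$ in a countable language has an elementary substructure $X$ with $|X|=\mu^+$ and $|X\cap\kappa|=\mu$. Levinski, Magidor, and Shelah proved the consistency of the first singular instance, $(\aleph_{\omega+1},\aleph_\omega)\chang(\aleph_1,\aleph_0)$ \cite{LMS}.

Eskew and Hayut built a model in which the relation holds whenever $\kappa$ is regular \cite{EH1}. They later showed that it cannot hold for all pairs with $\operatorname{cf}\mu\le\operatorname{cf}\kappa$, and they isolated the \emph{Singular Global Chang's Conjecture} ($\SGCC$), which asserts it for all $\mu<\kappa$ of the same cofinality \cite{EH2}. They obtained $\SGCC$ below $\aleph_{\omega^2}$ from a cardinal $\delta$ that is $\delta^{+\omega+1}$-supercompact, and their main theorem obtains it below $\aleph_{\omega^\omega}$ from large cardinals. Their results for longer intervals keep $\mu$ fixed. As far as we know, it has remained open whether $\SGCC$ can hold past $\aleph_{\omega^\omega}$. We show that it can.

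\begin{theorem}\label{main}
Assume $\GCH$, let $\delta$ be $\delta^{+\omega+1}$-supercompact, and let $\eta<\omega_1$. Let $I$ consist of $0$ and the limit ordinals below $\delta$ that are not of the form $\omega^\eta\cdot\xi$. Then there is a forcing extension in which $\delta$ is inaccessible and
\[
(\aleph_{\alpha+1},\aleph_\alpha)\chang(\aleph_{\beta+1},\aleph_\beta)
\]
holds for all $\beta<\alpha$ in $I$.
\end{theorem}

Cutting the extension at $\delta$ gives a model of $\ZFC$ in which $I$ is a proper class. Since $I$ contains every limit ordinal below $\omega^\eta$, we get:

\begin{corollary}
Under the same hypotheses, for every countable ordinal $\eta$ there is a forcing extension in which $\SGCC$ holds below $\aleph_\eta$.
\end{corollary}

The extension depends on $\eta$. We do not obtain $\SGCC$ below $\aleph_{\omega_1}$, and the consistency of the full conjecture is left open.

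The difficulty is that supercompactness naturally yields transfers between cardinals of the form $\rho^{+\omega}$, while most singular cardinals are not of that form. Eskew and Hayut had the idea of addressing this with the forcing of Gitik and Sharon \cite{GS} combined with collapses, which makes $\kappa^{+\omega+1}$ the successor of a singularized $\kappa$. We use the same device, nested to an arbitrary countable depth. One then has to see that the transfers out of $\kappa^{+\omega+1}$ survive the forcing at $\kappa$, which has size $\kappa^{+\omega+1}$.

For this we use an argument resembling one that Cox and Krueger used to prove weak approximation for Laver-style Namba forcings \cite{CK}, and that Levine used to show that such forcings can preserve cardinals \cite{Levine}. Each value of a name is decided at some finite level of a condition, and since there are only countably many levels, many values are decided at the same one. In our setting there are also few ways of deciding a value at a given level. It follows that every new function on $\kappa^{+\omega+1}$ with values below $\kappa^{+\omega}$ factors, on each of countably many pieces, through a ground model function of the same kind. Hence the witnesses to Chang's Conjecture in the ground model continue to work, and no embeddings need to be lifted.

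The instances that we preserve come from the following, which is the case of trivial forcing in a lemma of Eskew and Hayut.

\begin{fact}[{\cite[Section 3]{EH2}}]\label{EHfact}
Suppose $\delta^{+\omega}$ is a strong limit, $j:V\to M$ witnesses that $\delta$ is $\delta^{+\omega+1}$-supercompact, and $U$ is the normal measure on $\delta$ derived from $j$. Then there is $A\in U$ such that $(\rho^{+\omega+1},\rho^{+\omega})\chang(\sigma^{+\omega+1},\sigma^{+\omega})$ for all $\sigma<\rho$ in $A$.
\end{fact}

From now on $V$ satisfies $\GCH$. We write $\lambda_\rho$ for $\rho^{+\omega+1}$. The expressions $\rho^{+n}$, $\rho^{+\omega}$, $\lambda_\rho$, and $\lambda_\rho^+$ are always computed in $V$.

\section{Gitik--Sharon Forcing and Preservation of Chang's Conjecture}

We will use a standard reformulation: $(\kappa^+,\kappa)\chang(\mu^+,\mu)$ holds if and only if for every $f:\omega\times[\kappa^+]^{<\omega}\to\kappa$ there is $Y\subseteq\kappa^+$ of size $\mu^+$ such that $f$ takes at most $\mu$ values on $\omega\times[Y]^{<\omega}$. For the backward direction, expand the given structure by surjections from $\kappa$ onto the nonzero ordinals below $\kappa^+$, let $f$ list the values of Skolem terms that fall below $\kappa$, and let $X$ be the hull of $Y$. Proper initial segments of $X$ have size at most $|X\cap\kappa|$, so $|X\cap\kappa|$ is exactly $\mu$.

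\begin{definition}
A forcing extension $W$ of $V$ is \emph{tame at $\rho$} if for every $f:\lambda_\rho\to\rho^{+\omega}$ in $W$, there are a sequence $\seq{e_\ell}{\ell<\omega}\in V$ of functions $\lambda_\rho\to\rho^{+\omega}$ and a sequence $\seq{\ell_\xi}{\xi<\lambda_\rho}\in W$ of natural numbers such that $f(\xi)$ depends only on the pair $(\ell_\xi,e_{\ell_\xi}(\xi))$.
\end{definition}

Tameness at $\rho$ persists to further extensions that have no new subsets of $\lambda_\rho$.

\begin{proposition}\label{preservation}
Suppose that $(\lambda_\rho,\rho^{+\omega})\chang(\lambda_\sigma,\sigma^{+\omega})$ holds in $V$, that $W$ is tame at $\rho$, and that $\lambda_\rho$ and $\lambda_\sigma$ are cardinals in $W$. Then $W$ satisfies $(\lambda_\rho,|\rho^{+\omega}|)\chang(\lambda_\sigma,|\sigma^{+\omega}|)$.
\end{proposition}

\begin{proof}
Let $f:\omega\times[\lambda_\rho]^{<\omega}\to|\rho^{+\omega}|$ be in $W$. Identify its domain with $\lambda_\rho$ by a bijection from $V$, and let $\seq{e_\ell}{\ell<\omega}$ be given by tameness. Working in $V$, find $Y\subseteq\lambda_\rho$ of size $\lambda_\sigma$ such that the set $Z$ of all values taken by the $e_\ell$'s on $\omega\times[Y]^{<\omega}$ has size at most $\sigma^{+\omega}$. Each value of $f$ on $\omega\times[Y]^{<\omega}$ is determined by an element of $\omega\times Z$, so $Y$ works for $f$ in $W$.
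\end{proof}

\begin{proposition}\label{small}
If $|\bS|<\rho^{+\omega}$, then every extension by $\bS$ is tame at $\rho$.
\end{proposition}

\begin{proof}
Let $\dot f$ name $f$. Let $e_\ell(\xi)$ code the set of $(a,v)\in\bS\times\rho^{+\ell}$ such that $a\Vdash\dot f(\xi)=v$. By $\GCH$ there are fewer than $\rho^{+\omega}$ such sets. Choose $\ell_\xi$ with $f(\xi)<\rho^{+\ell_\xi}$. Then $f(\xi)$ can be read from the set coded by $e_{\ell_\xi}(\xi)$ and the generic filter.
\end{proof}

Next we recall some terminology (see \cite{Gitik}). A poset with largest element $1$ and a second order ${\le^*}\subseteq{\le}$ is of \emph{Prikry type} if every statement is decided by a $\le^*$-extension of any given condition. In that case, for every open set $D$ and every $p$ there is $q\le^*p$ such that $D$ is either dense below $q$ or has no element below $q$. The poset is \emph{weakly $\nu$-closed} if $\le^*$-decreasing sequences of length less than $\nu$ have $\le^*$-lower bounds. For L\'evy collapses we let $\le^*$ be $\le$, and in finite products both orders are coordinatewise. The following is well known.

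\begin{fact}\label{product}
Let $\nu$ be regular, let $\Q$ be weakly $\nu$-closed and of Prikry type, and let $|\bS|<\nu$.
\begin{enumerate}
\item Every bounded subset of $\nu$ added by $\bS\times\Q$ is added by $\bS$.
\item If $\bS$ is of Prikry type, then so is $\bS\times\Q$.
\end{enumerate}
\end{fact}

\begin{proof}
Given a statement $\varphi$, any condition in $\Q$ has a $\le^*$-extension $q$ with the following property: for every $a\in\bS$, if $(a,q')$ decides $\varphi$ for some $q'\le q$, then $(a,q)$ decides $\varphi$. This takes fewer than $\nu$ applications of the Prikry property. The set of $a$ such that $(a,q)$ decides $\varphi$ is then dense in $\bS$. Doing this for fewer than $\nu$ statements at once gives (1), and applying the Prikry property of $\bS$ to $\{a:(a,q)\Vdash\varphi\}$ gives (2).
\end{proof}

Now we define our version of Gitik--Sharon forcing. Fix an inaccessible $\kappa$. A \emph{block} is a product $B=R\times\Col(\nu,{<}\kappa)$, where $\nu=\nu(B)<\kappa$ is regular and uncountable and $R\in H(\nu)$ is a possibly trivial poset of Prikry type. If $\rho\in(\nu,\kappa]$ is inaccessible, then $B\cap V_\rho=R\times\Col(\nu,{<}\rho)$ is of Prikry type by Fact~\ref{product}. The forcing depends on the following data:
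\begin{itemize}
\item an initial index $m<\omega$ and an initial block $B_m$;
\item for each $n>m$, a normal fine measure $U_n$ on $P_\kappa(\kappa^{+n})$ and a set $X_n\in U_n$ such that $\kappa_x:=x\cap\kappa$ is inaccessible for all $x\in X_n$;
\item for each $n>m$ and $x\in X_n$, a weakly $\lambda_{\kappa_x}^+$-closed block $B_n(x)$.
\end{itemize}

Let $j_n:V\to M_n$ be the ultrapower by $U_n$, and consider the poset represented by $x\mapsto(\{b\in B_n(x):b\le^*1\},\le^*)$. In $M_n$ it is the product of a L\'evy collapse below $j_n(\kappa)$ with a smaller poset, so it has at most $j_n(\kappa)$ maximal antichains. In $V$ we have $|j_n(\kappa)|=\kappa^{+n+1}$, and the poset is $\kappa^{+n+1}$-closed because $M_n$ is closed under $\kappa^{+n}$-sequences. So we can fix an $M_n$-generic filter $K_n$ on it that is generated by a decreasing sequence of length $\kappa^{+n+1}$.

Let $\K_n$ be the set of functions $F$ such that $\dom F\in U_n$, $\dom F\subseteq X_n$, $F(x)\le^*1$ in $B_n(x)$ for all $x\in\dom F$, and $[F]_{U_n}\in K_n$. Write $F'\le F$ if $\dom F'\subseteq\dom F$ and $F'(x)\le^*F(x)$ for all $x\in\dom F'$. Any fewer than $\kappa$ members of $\K_n$ have a lower bound in $\K_n$.

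A \emph{stem of length $\ell\ge m$} is a sequence
\[
s=\langle b_m,x_{m+1},b_{m+1},\dots,x_\ell,b_\ell\rangle
\]
such that $b_m\in B_m$, and for $m<i\le\ell$ we have $x_i\in X_i$, $b_i\in B_i(x_i)$, and $s\rest(i-1)\prec x_i$. Here $s\rest i$ is the part of $s$ ending with $b_i$, and $s\prec y$ means that:
\begin{itemize}
\item $\nu(B)<\kappa_y$ and $b_\ell\in V_{\kappa_y}$, where $B$ is the block from which $b_\ell$ is drawn;
\item $x_\ell\subseteq y$ and $|x_\ell|<\kappa_y$, provided that $\ell>m$.
\end{itemize}
We call the $x_i$'s the \emph{points} of $s$. There are at most $\kappa^{+\ell}$ stems of length $\ell$. Let $L_s$ be the set of stems with the same points as $s$. It is a finite product of blocks, each but the last cut off at the next $\kappa_{x_i}$, and it is of Prikry type by repeated use of Fact~\ref{product}.

\begin{definition}
The conditions of $\P$ have the form $p=s\cat\seq{F_n}{n>\ell}$, where $s=\stem(p)$ is a stem of length $\ell$ and $F_n\in\K_n$. Given another condition $p'=s'\cat\seq{F'_n}{n>\ell'}$, we let $p'\le p$ if $\ell'\ge\ell$ and:
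\begin{enumerate}
\item $s'\rest\ell\le s$ in $L_s$;
\item $x'_i\in\dom F_i$ and $b'_i\le F_i(x'_i)$ for $\ell<i\le\ell'$;
\item $F'_n\le F_n$ for $n>\ell'$.
\end{enumerate}
We let $p'\le^*p$ if moreover $\ell'=\ell$ and $s'\le^*s$ in $L_s$.
\end{definition}

Observe that $\P\in H(\lambda_\kappa^+)$, that fewer than $\kappa$ conditions with the same stem have a lower bound with that stem, and that $\P$ is weakly $\nu$-closed if $B_m$ is. If $\vec F=\seq{F_n}{n>m}\in\prod_{n>m}\K_n$ and $s$ has length $\ell$, we abbreviate $s\cat\seq{F_n}{n>\ell}$ as $s\cat\vec F$.

\begin{proposition}\label{diagonal}\
\begin{enumerate}
\item If $s$ has length less than $n$, then $\{y\in X_n:s\prec y\}\in U_n$. If $Z_s\in U_n$ for each such $s$, then $\{y\in X_n:\forall s\,(s\prec y\Rightarrow y\in Z_s)\}\in U_n$.
\item If $F^s\in\K_n$ for each stem $s$ of length less than $n$, then there is $F\in\K_n$ such that $y\in\dom F^s$ and $F(y)\le^*F^s(y)$ whenever $s\prec y\in\dom F$.
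\item If $p_s$ is a condition with stem $s$ for each stem $s$, then there is $\vec F$ such that $s\cat\vec F\Vdash p_s\in\dot G$ for all $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
A subset of $j_n[\kappa^{+n}]$ of size less than $\kappa$ is in the range of $j_n$, and $j_n$ fixes $V_\kappa$ pointwise. Hence the stems $t$ of $M_n$ that have length less than $n$ and satisfy $t\prec j_n[\kappa^{+n}]$ are exactly those of the form $j_n(s)$. This gives (1).

For (2), there are at most $\kappa^{+n}$ stems to consider, so some $[F]\in K_n$ lies below every $[F^s]$. Now shrink $\dom F$ using (1).

For (3), obtain $F_n$ by applying (2) to the $n$th functions of the $p_s$'s. If $q\le s\cat\vec F$, then $s\prec y$ for every point $y$ of $q$ beyond $s$. So the stem of $q$ obeys the constraints of $p_s$, and strengthening the functions of $q$ gives a common extension of $q$ and $p_s$.
\end{proof}

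We can now prove the preservation result on which the paper rests.

\begin{proposition}\label{GStame}
Suppose $m=0$ and $|\bS|<\kappa$, and let $H\times G$ be generic for $\bS\times\P$. Then $V[H\times G]$ is tame at $\kappa$. Moreover, in this model $|\kappa^{+\omega}|=|\kappa|$ and $\lambda_\kappa$ is a cardinal.
\end{proposition}

\begin{proof}
By density, $\kappa^{+\omega}$ is the union of the generic points $x_n$, each of which has size less than $\kappa$. There are $\kappa^{+\omega}$ stems, so $\bS\times\P$ has the $\lambda_\kappa$-chain condition. This proves the last sentence.

Let $\dot f$ name a function $f:\lambda_\kappa\to\kappa^{+\omega}$. For $\xi<\lambda_\kappa$, define a partial function $h_\xi$ by letting $h_\xi(a,s)=v$ if $(a,p)\Vdash\dot f(\xi)=v$ for some $p$ with stem $s$. This is well-defined because conditions with the same stem are compatible. For each $s$, take a condition $p_s$ with stem $s$ that lies below a witness for each $a\in\bS$ that has one. By Proposition~\ref{diagonal}(3) there is $\vec F^\xi$ such that
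\begin{equation}\label{reading}
(a,s\cat\vec F^\xi)\Vdash\dot f(\xi)=h_\xi(a,s)\qquad\text{for all }(a,s)\in\dom h_\xi.
\end{equation}
Let $e_\ell(\xi)$ code the restriction of $h_\xi$ to those $(a,s)$ such that $s$ has length $\ell$ and $h_\xi(a,s)<\kappa^{+\ell}$. There are at most $2^{\kappa^{+\ell}}<\kappa^{+\omega}$ such restrictions, so we can take $e_\ell:\lambda_\kappa\to\kappa^{+\omega}$.

Now work in $V[H\times G]$. By density, for each $\xi$ there are $\ell_\xi<\omega$ and $(a_\xi,q_\xi)\in H\times G$ such that $s_\xi:=\stem(q_\xi)$ has length $\ell_\xi$, $q_\xi\le s_\xi\cat\vec F^\xi$, and $(a_\xi,q_\xi)$ decides $\dot f(\xi)$ with a value below $\kappa^{+\ell_\xi}$. In particular $h_\xi(a_\xi,s_\xi)=f(\xi)$.

Suppose that $\ell_\xi=\ell_\zeta=\ell$ and $e_\ell(\xi)=e_\ell(\zeta)$. Then
\[
h_\xi(a_\zeta,s_\zeta)=h_\zeta(a_\zeta,s_\zeta)=f(\zeta).
\]
Since $s_\xi$ and $s_\zeta$ have the same length, any common extension of $q_\xi$ and $q_\zeta$ extends $s_\zeta\cat\vec F^\xi$. Therefore $(a_\zeta,s_\zeta\cat\vec F^\xi)\in H\times G$, and \eqref{reading} yields $f(\xi)=f(\zeta)$.
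\end{proof}

Nothing in this proof depends on what the posets $R$ inside the blocks are. In order to use $\P$ itself as such an $R$, we need the Prikry property. The argument follows the usual pattern, with an extra step because $\le$ and $\le^*$ can differ in a block.

\begin{proposition}\label{prikry}
$\P$ is of Prikry type.
\end{proposition}

\begin{proof}
Fix a statement $\varphi$. Call a stem \emph{positive} if some condition with that stem forces $\varphi$, \emph{negative} if some condition with that stem forces $\neg\varphi$, and \emph{decisive} if it is one or the other. These properties are inherited downward in $L_s$. By Proposition~\ref{diagonal}(3), fix $\vec F$ such that $s\cat\vec F$ forces $\varphi$ for positive $s$ and forces $\neg\varphi$ for negative $s$.

\begin{claim}\label{dense}
If the positive stems are dense below $s$ in $L_s$, then $s$ is positive. The same holds for negative stems.
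\end{claim}

\begin{proof}
Let $s$ have length $\ell$, and for each $t\le s$ in $L_s$ pick a positive $w(t)\le t$. Let $r$ be obtained from $s\cat\vec F$ by restricting $F_{\ell+1}$ to those $y$ such that $t\prec y$ implies $w(t)\prec y$ for all $t\le s$. This is a condition by Proposition~\ref{diagonal}(1). Suppose $q\le r$ has a stem of length greater than $\ell$, and let $t=\stem(q)\rest\ell$. Replacing $t$ by $w(t)$ in $q$ gives a common extension of $q$ and $w(t)\cat\vec F$. Hence $r\Vdash\varphi$.
\end{proof}

\begin{claim}\label{descent}
For each $n>m$ there is $F'_n\in\K_n$ such that if $t\cat\langle x,b\rangle$ is a decisive stem of length $n$ with $x\in\dom F'_n$ and $b\le F'_n(x)$, then $t$ is decisive.
\end{claim}

\begin{proof}
Fix $t$ of length $n-1$. Given $x\in X_n$ with $t\prec x$, consider three possibilities for $b\in B_n(x)$:
\begin{itemize}
\item $t\cat\langle x,b\rangle$ is positive;
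\item $t\cat\langle x,b\rangle$ is negative;
\item there is no $b'\le b$ such that $t\cat\langle x,b'\rangle$ is decisive.
\end{itemize}
By the Prikry property of $B_n(x)$ and Claim~\ref{dense}, the set of $b$ satisfying one of these is $\le^*$-dense. Since $K_n$ is generic, there is $F^t\in\K_n$ such that $t\prec x$ for all $x\in\dom F^t$ and the same possibility holds for $F^t(x)$ for all such $x$.

Suppose it is the first. Consider the condition with stem $t$ and functions $F^t,F_{n+1},F_{n+2},\dots$. Each of its extensions with a longer stem lies below some $t\cat\langle x,F^t(x)\rangle\cat\vec F$ and so forces $\varphi$. Thus $t$ is positive. In the same way, the second possibility makes $t$ negative. So the third possibility holds whenever $t$ is not decisive, and we obtain $F'_n$ by applying Proposition~\ref{diagonal}(2) to the $F^t$'s.
\end{proof}

Let $p\in\P$ have stem $s$ of length $\ell$. Given $t\le s$ in $L_s$, take $q\le t\cat\vec F'$ deciding $\varphi$. Repeated use of Claim~\ref{descent} shows that $\stem(q)\rest\ell$ is decisive. So the decisive stems are dense below $s$ in $L_s$. By the Prikry property of $L_s$, there is $s'\le^*s$ below which either the positive stems or the negative stems are dense. Then $s'$ is decisive by Claim~\ref{dense}. A condition with stem $s'$ whose functions lie below both those of $p$ and those of $\vec F$ is a $\le^*$-extension of $p$ that decides $\varphi$.
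\end{proof}

Finally, we record how $\P$ factors. Suppose that $m=0$ and that $G$ is generic with points $\seq{x_n}{1\le n<\omega}$. For $n\ge1$ write $\kappa_n=\kappa_{x_n}$ and $B_n=B_n(x_n)=R_n\times\Col(\nu_n,{<}\kappa)$. By density the $\kappa_n$'s are cofinal in $\kappa$. Let $\P^n$ be the poset defined from the initial index $n$, the initial block $\Col(\nu_n,{<}\kappa)$, and the same data and filters above $n$. There is a condition in $G$ with a stem of length $n$ such that $x_n\subseteq y$ and $|x_n|<\kappa_y$ for all $y\in\dom F_{n+1}$. Below it, $\P$ is isomorphic to a cone in
\begin{equation}\label{factor}
\Big(\prod_{i<n}(B_i\cap V_{\kappa_{i+1}})\Big)\times R_n\times\P^n.
\end{equation}
The first factor has size $\kappa_n$. The posets $\P^n$ and $R_n\times\P^n$ are of Prikry type, and they are weakly $\nu_n$-closed and weakly $\lambda_{\kappa_n}^+$-closed respectively.

\section{Nested Forcing and the Global Model}

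We turn to the proof of Theorem~\ref{main}. Fix $\delta$, $j:V\to M$, $U$, and $A$ as in Fact~\ref{EHfact}, where we may assume that $A$ consists of inaccessible cardinals.

Let $A_0$ be the set of $\kappa\in A$ such that for all $n\ge1$, some normal fine measure on $P_\kappa(\kappa^{+n})$ concentrates on $\{x:x\cap\kappa\in A\}$. The measures on $P_\delta(\delta^{+n})$ derived from $j$ belong to $M$, by $\GCH$ and the closure of $M$. They witness that $\delta\in j(A_0)$, so $A_0\in U$. For $0<\gamma<\omega_1$, let $A_\gamma$ be the set of $\kappa\in A_0$ such that $A_{\gamma'}$ is unbounded in $\kappa$ for all $\gamma'<\gamma$. By induction, every $A_\gamma$ is in $U$.

\begin{definition}
A cardinal $\mu$ of a forcing extension $W$ is \emph{anchored} if there is $\rho\in A$ such that $W$ is tame at $\rho$ and $(\mu^+)^W=\lambda_\rho$.
\end{definition}

In this situation $\mu=|\rho^{+\omega}|^W$. By Fact~\ref{EHfact} and Proposition~\ref{preservation}, Chang's Conjecture holds between any two anchored cardinals. So our task is to make long intervals of limit cardinals anchored.

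\begin{proposition}\label{nested}
Let $\gamma<\omega_1$, let $\kappa\in A_\gamma$, and let $\nu<\kappa$ be regular and uncountable. There is a weakly $\nu$-closed poset $\P(\gamma,\nu,\kappa)\in H(\lambda_\kappa^+)$ of Prikry type such that whenever $|\bS|<\nu$, every extension by $\bS\times\P(\gamma,\nu,\kappa)$ satisfies the following:
\begin{enumerate}
\item $\kappa$ is a limit cardinal whose successor is $\lambda_\kappa$;
\item every limit cardinal in $(\nu,\kappa]$ is anchored;
\item the set of limit cardinals in $(\nu,\kappa)$ has order type at least $\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We proceed by induction on $\gamma$. Let $\P(\gamma,\nu,\kappa)$ be the poset $\P$ of the previous section with the following data. Set $m=0$ and $B_0=\Col(\nu,{<}\kappa)$. Choose $U_n$ and $X_n$ so that $\kappa_x\in A$ for all $x\in X_n$. If $\gamma=0$, let $B_n(x)=\Col(\lambda_{\kappa_x}^+,{<}\kappa)$. If $\gamma>0$, let $\seq{\gamma_n}{1\le n<\omega}$ list the ordinals below $\gamma$, possibly with repetitions, and let
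\[
B_n(x)=\P(\gamma_n,\lambda_{\kappa_x}^+,\sigma)\times\Col(\lambda_\sigma^+,{<}\kappa),
\]
where $\sigma=\sigma_n(x)$ is the least element of $A_{\gamma_n}$ above $\kappa_x$. We have $\sigma<\kappa$ because $\kappa\in A_\gamma$, and by induction $B_n(x)$ is a weakly $\lambda_{\kappa_x}^+$-closed block. The resulting poset has the required size and closure, and it is of Prikry type by Proposition~\ref{prikry}.

Let $W$ be an extension by $\bS\times\P$. We use the notation of \eqref{factor}. Set $\nu_0=\nu$, and for $n\ge1$ let $\bS_n$ be the product of $\bS$ with the first factor of \eqref{factor}, so that $|\bS_n|=\kappa_n$. The interval $(\nu,\kappa)$ is the union of intervals of three kinds.

First consider $(\nu_n,\kappa_{n+1}]$ for $n\ge0$. Because of the L\'evy collapse it contains at most one cardinal of $W$, and hence no limit cardinal.

Next consider $(\kappa_n,\lambda_{\kappa_n}^+]$ for $n\ge1$. By Fact~\ref{product}, every subset of $\lambda_{\kappa_n}$ in $W$ is added by $\bS_n$. So all cardinals in this interval are preserved, and the only limit cardinal among them is $\kappa_n^{+\omega}$. It is anchored by Proposition~\ref{small}, since $\kappa_n\in A$.

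Last, consider $(\lambda_{\kappa_n}^+,\nu_n]$ for $n\ge1$. This is empty if $\gamma=0$. Otherwise $\nu_n=\lambda_\sigma^+$ where $\sigma=\sigma_n(x_n)$, and by Fact~\ref{product} every subset of $\lambda_\sigma$ in $W$ is added by $\bS_n\times R_n$. The induction hypothesis applies to this product, and its conclusions carry over to $W$. Thus $(\sigma,\nu_n]$ contains no limit cardinal, and the limit cardinals in $(\lambda_{\kappa_n}^+,\sigma]$ are anchored and have order type at least $\gamma_n+1$.

This proves (3), and it proves (2) below $\kappa$. Since $\kappa$ is the supremum of the cardinals $\kappa_n^{+\omega}$, it is a limit cardinal in $W$. By Proposition~\ref{GStame}, its successor is $\lambda_\kappa$ and it is anchored.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\gamma=\omega^\eta$, let $\rho_0=\min A$, and let $\bS=\Col(\omega,\rho_0^{+\omega})$. We now use $\nu_i$ and $\kappa_i$ for new sequences of cardinals below $\delta$, defined by recursion on $i<\delta$. Let $\nu_0=\lambda_{\rho_0}^+$, let $\kappa_i$ be the least element of $A_\gamma$ above $\nu_i$, and let $\nu_{i+1}=\lambda_{\kappa_i}^+$. For limit $i$, let $\theta_i=\sup_{k<i}\nu_k$ and $\nu_i=\theta_i^{++}$. Set $\P_i=\P(\gamma,\nu_i,\kappa_i)$.

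We combine these posets in the manner of Magidor \cite{Magidor}. Let $\Q$ consist of those $p\in\prod_{i<\delta}\P_i$ such that $p(i)\le^*1$ for all but finitely many $i$. Let $q\le p$ if $q(i)\le p(i)$ for all $i$ and $q(i)\le^*p(i)$ for all but finitely many $i$, and let $\le^*$ be coordinatewise. For each $i$ we have $\Q\cong\Q_{<i}\times\Q_{\ge i}$, where $|\bS\times\Q_{<i}|<\nu_i$ and $\Q_{\ge i}$ is weakly $\nu_i$-closed.

\begin{claim}\label{magidor}
Each $\Q_{\ge i_0}$ is of Prikry type, and $\delta$ is inaccessible after forcing with $\bS\times\Q$.
\end{claim}

\begin{proof}
Call an open set $D\subseteq\Q_{\ge i_0}$ \emph{full} if it contains every $q$ with the following property: for some $i$, there are densely many $b\le q(i)$ such that replacing $q(i)$ by $b$ gives an element of $D$. We show that if $D_0$ and $D_1$ are full and $D_0\cup D_1$ is dense, then every $p$ has a $\le^*$-extension in $D_0\cup D_1$.

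First find $p'\le^*p$ such that for all $i\ge i_0$, $r\in\Q_{[i_0,i]}$, and $e<2$, if $r\cat t\in D_e$ for some $t\le^*p'\rest(i,\delta)$, then $r\cat p'\rest(i,\delta)\in D_e$. This is done by going through the triples $(i,r,e)$ in order of $i$, strengthening only coordinates above $i$. Coordinate $k$ is changed fewer than $\nu_k$ times, so the necessary lower bounds exist. Then for each $i$ choose $p''(i)\le^*p'(i)$ such that for all $r\in\Q_{[i_0,i)}$ and $e<2$, the set
\[
E_{i,r,e}=\{b\in\P_i: r\cat\langle b\rangle\cat p'\rest(i,\delta)\in D_e\}
\]
is either dense below $p''(i)$ or has no element below $p''(i)$.

Take $e<2$ and $q\le p''$ in $D_e$ such that the finite set $\{i:q(i)\not\le^*p''(i)\}$ is as small as possible. Suppose this set is nonempty, let $i$ be its largest element, and let $r=q\rest i$. The choice of $p'$ gives $q(i)\in E_{i,r,e}$, so $E_{i,r,e}$ is dense below $p''(i)$. Since $D_e$ is full and open, $r\cat p''\rest[i,\delta)\in D_e$, and this contradicts the choice of $q$. Hence $q\le^*p$.

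The sets of conditions forcing a statement and forcing its negation are full, so $\Q_{\ge i_0}$ is of Prikry type. Given a name for an ordinal below $\delta$, the set of conditions that force some particular bound below $\delta$ on it is dense, and it is full because each $\P_i$ has size less than $\delta$. So such a bound can be forced by a $\le^*$-extension, and by weak closure $\Q_{\ge i_0}$ forces $\operatorname{cf}\delta\ge\nu_{i_0}$. This remains true after forcing with $\bS\times\Q_{<i_0}$, which has size less than $\nu_{i_0}$. As $i_0$ was arbitrary, $\delta$ stays regular. It stays a strong limit by Fact~\ref{product}.
\end{proof}

Let $W$ be an extension by $\bS\times\Q$. By Claim~\ref{magidor} and Fact~\ref{product}, the subsets of $\lambda_{\rho_0}$ in $W$ are added by $\bS$, and the subsets of $\lambda_{\kappa_i}$ in $W$ are added by $(\bS\times\Q_{<i})\times\P_i$. Hence $\aleph_1^W=\lambda_{\rho_0}$, and the conclusions of Proposition~\ref{nested} hold in $W$ for each interval $(\nu_i,\kappa_i]$. The intervals $(\omega,\nu_0]$, $(\kappa_i,\nu_{i+1}]$, and $(\theta_i,\nu_i]$ contain at most two cardinals each. So every uncountable limit cardinal of $W$ below $\delta$ is either anchored or equal to $\theta_i$ for some limit $i$.

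Suppose $\theta_i=\aleph_\alpha^W$. Each $(\nu_k,\kappa_k)$ with $k<i$ contains a set of cardinals of order type $\omega^\eta$, so every nonempty final segment of $\alpha$ has order type at least $\omega^\eta$. This means that $\alpha$ has the form $\omega^\eta\cdot\xi$. Therefore $\aleph_\alpha^W$ is anchored for all nonzero $\alpha\in I$.

Now let $\beta<\alpha$ be in $I$. There is $\rho\in A$ such that $\aleph_{\alpha+1}^W=\lambda_\rho$ and $W$ is tame at $\rho$. There is also $\sigma\in A$ such that $\aleph_{\beta+1}^W=\lambda_\sigma$, where we take $\sigma=\rho_0$ if $\beta=0$. Then $\sigma<\rho$, so Fact~\ref{EHfact} and Proposition~\ref{preservation} show that $(\aleph_{\alpha+1},\aleph_\alpha)\chang(\aleph_{\beta+1},\aleph_\beta)$ holds in $W$.
\end{proof}

Two parts of the problem of Eskew and Hayut remain:

\begin{enumerate}
\item Can $\SGCC$ hold below $\aleph_{\omega_1}$? The Prikry sequences that we add to different cardinals are pairwise disjoint. By Fodor's Lemma this cannot be arranged for a stationary set of countable indices, so a different construction would be needed.
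\item Is there an analog of Theorem~\ref{main} for singular cardinals of a fixed uncountable cofinality?
\end{enumerate}

\end{document}
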